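\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\bbbc}{\mathbb C}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\par\medskip\centerline{\bf Proof:}\nopagebreak\smallskip\noindent\ignorespaces}{\hfill$\square$\par\medskip}

\begin{document}

\title{Integrable symplectic Monge-Amp\`ere and Hirota type equations in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F(u_{ij})=0$ be a relation among the second derivatives of a function of
$n$ variables, whose symbol has rank $r\geq 3$. We classify, over $\bbbc$ and
for all $n\geq 4$, the equations of this form that are integrable by the method
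of hydrodynamic reductions. For $r\geq 5$ they are linearisable. For $r=3$ they
are three-dimensional equations in which the other variables are parameters.
For $r=4$ they are exactly the symplectic Monge-Amp\`ere equations
$\theta_1\wedge\dots\wedge\theta_k\wedge\alpha^m=0$, where the $\theta_a$ are
constant $1$-forms and $\alpha$ is a constant $2$-form. We obtain normal forms
and a complete set of invariants for this last class. This extends the
four-dimensional classification of Doubrov and Ferapontov to every dimension.
Their five heavenly equations correspond to the five partitions of $4$, and
there are exactly seven further non-linearisable equations in five dimensions.
\end{abstract}

\section{Introduction}

Let $U=(u_{ij})$ be the Hessian matrix of a function $u(x^1,\dots,x^n)$. An
equation of dispersionless Hirota type is a single relation
\begin{equation}\label{F}
F(U)=0.
\end{equation}
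It is called a symplectic Monge-Amp\`ere equation when $F$ is a linear
combination of minors of $U$ of orders $0,\dots,n$. Let $V=\bbbc^{2n}$ have
coordinates $x^i$, $p_i=u_i$ and the symplectic form
$\Omega=\sum dx^i\wedge dp_i$. Identifying $U$ with the Lagrangian subspace
$L_U=\{p=Ux\}$, we view (\ref{F}) as a hypersurface $X$ in the Lagrangian
Grassmannian $\Lambda$ of $V$. Monge-Amp\`ere equations express the vanishing
of a constant $n$-form on $L_U$, so they are the hyperplane sections of
$\Lambda$ in its Pl\"ucker embedding. Equivalence and linearisability will
always refer to the action of $Sp(2n)$ on $\Lambda$.

We work over $\bbbc$, with $F$ holomorphic, near a generic point of $X$, where
$dF\neq0$. For covectors $\xi,\eta$, written as columns, put
$\xi\eta=\frac12(\xi\eta^\top+\eta\xi^\top)$. The \emph{symbol} of (\ref{F}) is
the symmetric bilinear form $g(\xi,\eta)=dF(\xi\eta)$. Its generic rank $r$
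will be called the \emph{rank} of the equation. As in \cite{DF}, the equation is
\emph{non-degenerate} if the symbol is irreducible, that is, $r\geq3$.
Integrability is meant in the sense of the method of hydrodynamic reductions
\cite{FK}, recalled in Sect.~2.

The case $n=3$ was treated by Ferapontov, Hadjikos and Khusnutdinova
\cite{FHK}, see also \cite{Smith, CF}. Integrable equations then form a
$21$-parameter family, and its only Monge-Amp\`ere members are the linearisable
ones. For $n=4$ one has the following result of Doubrov and Ferapontov.

\begin{theorem}\label{thm1} \cite{DF}.
Up to equivalence, the non-degenerate integrable symplectic Monge-Amp\`ere
equations in four dimensions are the linear equations and the following five:
\begin{enumerate}
\item $u_{13}+u_{24}+u_{11}u_{22}-u_{12}^2=0$ (second heavenly);
\item $u_{13}=u_{12}u_{44}-u_{14}u_{24}$ (modified heavenly);
\item $u_{13}u_{24}-u_{14}u_{23}=1$ (first heavenly);
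\item $u_{11}+u_{22}+u_{13}u_{24}-u_{14}u_{23}=0$ (Husain);
\item $a\,u_{12}u_{34}+b\,u_{13}u_{24}+c\,u_{14}u_{23}=0$, $a+b+c=0$, $abc\ne0$
(general heavenly).
\end{enumerate}
\end{theorem}

They conjectured that for $n\geq4$ integrability of (\ref{F}) forces the
Monge-Amp\`ere property. Ferapontov, Kruglikov and Novikov \cite{FKN} proved
this, with a stronger notion of non-degeneracy, by an extensive symbolic
computation. For $n\geq5$ many integrable examples are known. They include the
six-dimensional heavenly equation \cite{Takasaki, PP} and, most importantly for
us, the equations
\begin{equation}\label{TED}
\Pf\bigl(u_{x^iy^j}-u_{x^jy^i}\bigr)_{i,j=1}^{2m}=0
\end{equation}
of Konopelchenko and Schief \cite{KS}, who recovered many heavenly type
equations as reductions of (\ref{TED}). As far as we know, no classification
was available for any $n\geq5$. The aim of this paper is to give one for all
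$n$.

In Sect.~2 we write the integrability conditions as a single identity. Call
$\xi$ \emph{null} if $g(\xi,\xi)=0$. Let $H=d^2F$, and for null covectors put
$$
h(\xi,\eta)=H(\xi^2,\eta^2),\qquad g_{ij}=g(\xi_i,\xi_j),\qquad
h_{ij}=h(\xi_i,\xi_j).
$$
A three-dimensional \emph{travelling wave reduction} of (\ref{F}) is obtained
by taking for $u$ a function of three linear forms plus a fixed quadratic form.

\begin{theorem}\label{thm2}
The following properties of a non-degenerate equation (\ref{F}) are equivalent:

\noindent (1) The equation is integrable.

\noindent (2) All its non-degenerate three-dimensional travelling wave
reductions are integrable.

\noindent (3) At each point of $X$, any three null covectors satisfy
\begin{equation}\label{I}
2g_{12}g_{13}g_{23}\,d^3F(\xi_1^2,\xi_2^2,\xi_3^2)=\sum_{\rm cyc}
\Bigl(2g_{13}g_{23}h_{12}\,H(\xi_3^2,\xi_1\xi_2)-g_{12}^2h_{13}h_{23}\Bigr),
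\end{equation}
where the sum is over cyclic permutations of $1,2,3$.
\end{theorem}

Property (2) was used in \cite{DF} as a necessary condition, and its
sufficiency for four-dimensional Monge-Amp\`ere equations was read off the
final list.

In Sect.~3 we solve (\ref{I}). Let us call a symplectic Monge-Amp\`ere equation
\emph{Pfaffian} if it can be written as
\begin{equation}\label{Pf}
\theta_1\wedge\dots\wedge\theta_k\wedge\alpha^m\big|_{L_U}=0,\qquad k+2m=n,
\end{equation}
with constant $1$-forms $\theta_a$ and a constant $2$-form $\alpha$ on $V$. Our
main result is as follows.

\begin{theorem}\label{thm3}
Let (\ref{F}) be an equation of rank $r\geq3$ in any number of variables.

\noindent (1) If $r\geq5$, it is integrable if and only if it is linearisable.

\noindent (2) If $r=4$, it is integrable if and only if it is Pfaffian.

\noindent (3) If $r=3$, it is integrable if and only if it is equivalent to an
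integrable three-dimensional equation, involving only the $u_{ij}$ with
$i,j\leq3$.

\noindent In particular, a non-degenerate symplectic Monge-Amp\`ere equation is
integrable if and only if it is linearisable or Pfaffian.
\end{theorem}

It remains to list the Pfaffian equations. Let $J_s(\lambda)$ be the upper
triangular $s\times s$ Jordan block with eigenvalue $\lambda$, and consider the
$n\times n$ matrix
$$
J=J_{n_1}(\lambda_1)\oplus\dots\oplus J_{n_l}(\lambda_l)\oplus
J_{m_1}(0)\oplus\dots\oplus J_{m_k}(0),\qquad l,k\geq0,\quad n-k\ \text{even}.
$$
The last $k$ summands will be called the \emph{Kronecker blocks}. Let $I$ be
the set $\{1,\dots,n\}$ with the last index of each Kronecker block removed.
The \emph{normal form} of type $[n_1,\dots,n_l\,|\,m_1,\dots,m_k]$ is the
equation
\begin{equation}\label{NF}
\Pf W=0,\qquad W=\bigl((JU-UJ^\top)_{ij}\bigr)_{i,j\in I}.
\end{equation}

\begin{theorem}\label{thm4}
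Every non-linearisable integrable equation (\ref{F}) of rank $r\geq4$, and
every non-linearisable non-degenerate integrable symplectic Monge-Amp\`ere
equation, is equivalent to a normal form (\ref{NF}) in which
\begin{center}
$n-k=2m\geq4$, and no number occurs more than $m-1$ times among
$\lambda_1,\dots,\lambda_l$.
\end{center}
All these normal forms are integrable, non-linearisable and of rank $4$. Two of
them are equivalent if and only if, up to order, they have the same sizes
$m_a$, and their pairs $(n_j,\lambda_j)$ agree after a common M\"obius
transformation of the $\lambda_j$.
\end{theorem}

For $n=4$ this is Theorem~\ref{thm1}. For $n=5$ there are seven further
equations, none containing a parameter (Sect.~3.4). A Kronecker block of size
one corresponds to a variable that does not occur in the equation. Apart from
such variables, (\ref{NF}) is the travelling wave reduction
$\partial_{x^i}=\partial_i$, $\partial_{y^i}=\sum_jJ_{ij}\partial_j$ ($i\in I$)
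of (\ref{TED}). Thus the equations of \cite{KS} generate all non-linearisable
integrable equations of rank $r\geq4$.

The proofs use neither Theorem~\ref{thm1} nor \cite{FKN}, and involve no
machine computation. In particular, Theorem~\ref{thm3} gives a proof by hand of
the conjecture of \cite{DF} for $r\geq4$, and shows that for $r=3$ it has only
the obvious exceptions. We do not discuss real forms.

\section{Characterisation of integrable equations: proof of Theorem \ref{thm2}}

In this section we only assume that the symbol has rank at least $3$ at the
points considered. Let $T=\bbbc^n$ be the space of the variables $x^i$. At a
point $U\in X$, let $\cC\subset T^*$ be the cone of null covectors, and
$N\subset\cC$ the kernel of $g$. Since $g$ is irreducible, a quadratic form
vanishing on a non-empty open subset of $\cC$ is a multiple of $g$. Dually,
the squares $\xi^2$ of the covectors of such a subset span the tangent space
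$T_UX=\ker dF$. Hence $h$ determines the restriction of $H$ to $T_UX$.
Multiplying $F$ by a non-vanishing function multiplies $g$ and $h$ by the same
number. So \emph{the $2$-jet of $X$ at $U$ is the same thing as the pair
$(g,h)$ up to a common factor}.

For a symmetric matrix $C$, viewed as a bilinear form on $T^*$, let
$\sigma_C\in Sp(2n)$ be the map $(x,p)\mapsto(x+Cp,p)$. It acts on $\Lambda$ by
$U\mapsto U(1+CU)^{-1}=U-UCU+\dots$. If $0\in X$, then replacing $F$ by
$F\circ\sigma_C$ preserves $g$ at the origin, while
\begin{equation}\label{gauge}
H(\xi^2,\eta w)\mapsto H(\xi^2,\eta w)-C(\xi,\eta)g(\xi,w)-C(\xi,w)g(\xi,\eta),
\qquad h\mapsto h-2gC.
\end{equation}

We now recall the method of hydrodynamic reductions \cite{FK}, in the geometric
form found in \cite{FHK, Smith, Cal}. One looks for solutions with
$U=U(R^1,\dots,R^\ell)$, where $R(x)$ is an arbitrary solution of commuting
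diagonal systems $R^i_{x^a}=\kappa^i_a(R)R^i_{x^1}$, $a=2,\dots,n$. In this
section $\partial_i=\partial/\partial R^i$. The derivatives
$\partial u_{ab}/\partial x^c$ must be symmetric in $a,b,c$. This forces
$\partial_iU=\xi_i^2$, where $\xi_i$ is proportional to
$(1,\kappa^i_2,\dots,\kappa^i_n)$, and $\xi_i$ is null because $U\in X$. As
usual we consider generic reductions, with $g_{ij}\neq0$ for $i\ne j$. The
relation $\partial_j(\xi_i^2)=\partial_i(\xi_j^2)$ means that
$\partial_j\xi_i=\beta_{ij}\xi_j$ with $\beta_{ij}=\beta_{ji}$, which also
ensures that the diagonal systems commute. Differentiating $g(\xi_i,\xi_i)=0$
with respect to $R^j$ determines $\beta_{ij}$. We obtain the Gibbons--Tsarev
system for a point $U\in X$ and null covectors $\xi_i$:
\begin{equation}\label{GT}
\partial_iU=\xi_i^2,\qquad \partial_j\xi_i=\beta_{ij}\xi_j,\qquad
\beta_{ij}=-\frac{h_{ij}}{2g_{ij}}\qquad(i\neq j).
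\end{equation}
Equation (\ref{F}) is called \emph{integrable} if, for every $\ell$, the
compatibility conditions of (\ref{GT}) hold identically. Each null covector
$\xi_i$ can then be prescribed along the $R^i$-axis. Modulo reparametrisations
of the $R^i$, this gives the customary $(n-2)\ell$ arbitrary functions of one
variable.

Integrability is $Sp(2n)$-invariant. Indeed, a symplectic transformation
$\tilde U=(aU+b)(cU+d)^{-1}$ satisfies $d\tilde U=G^\top dU\,G$ with
$G=(cU+d)^{-1}$. For $\tilde\xi_i=G^\top\xi_i$, system (\ref{GT}) becomes
$\partial_i\tilde U=\tilde\xi_i^2$,
$\partial_j\tilde\xi_i=(\beta_{ij}-\xi_i^\top Gc\,\xi_j)\tilde\xi_j$. This is
the system (\ref{GT}) of the transformed equation, since its coefficients are
determined by the requirement that the $\tilde\xi_i$ stay null. Linear
equations have $\beta_{ij}=0$, so linearisable equations are integrable.

\medskip
\centerline{\bf Proof of Theorem \ref{thm2}:}
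\medskip

\noindent{\bf Equivalence $(1)\Longleftrightarrow(3)$.} The only compatibility
conditions left are $\partial_k\partial_j\xi_i=\partial_j\partial_k\xi_i$ for
distinct $i,j,k$. As $\xi_j$ and $\xi_k$ are independent, these are the Darboux
equations $\partial_k\beta_{ij}=\beta_{ik}\beta_{kj}$. By (\ref{GT}),
\begin{align*}
\partial_3g_{12}&=H(\xi_3^2,\xi_1\xi_2)+\beta_{13}g_{23}+\beta_{23}g_{13},\\
\partial_3h_{12}&=d^3F(\xi_1^2,\xi_2^2,\xi_3^2)+2\beta_{13}H(\xi_2^2,\xi_1\xi_3)
+2\beta_{23}H(\xi_1^2,\xi_2\xi_3).
\end{align*}
Differentiating $2\beta_{12}g_{12}+h_{12}=0$ therefore gives
$$
-2g_{12}(\partial_3\beta_{12}-\beta_{13}\beta_{23})
=d^3F(\xi_1^2,\xi_2^2,\xi_3^2)+2\sum_{\rm cyc}
\bigl(\beta_{12}H(\xi_3^2,\xi_1\xi_2)+g_{12}\beta_{13}\beta_{23}\bigr).
$$
After substituting $\beta_{ij}$ and multiplying by $2g_{12}g_{13}g_{23}$, the
vanishing of the right-hand side becomes (\ref{I}). Triples with
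$g_{12}g_{13}g_{23}\neq0$ are dense in $\cC^3$, so (\ref{I}) holds for them if
and only if it holds for all triples.

\medskip

\noindent{\bf Equivalence $(2)\Longleftrightarrow(3)$.} A travelling wave
reduction is the restriction of $F$ to an affine subspace $U_0+S^2E$, where
$E\subset T^*$ is three-dimensional. For $\xi_i\in E$, identity (\ref{I}) at
$U_0$ involves only this restriction, and is the identity (\ref{I}) of the
reduced equation. Moreover, a null triple with $g_{12}g_{13}g_{23}\neq0$ has
non-zero Gram determinant, so it spans a subspace $E$ on which $g$ has rank
$3$. The claim now follows from the first equivalence, applied with $n=3$.
\hfill$\square$

\medskip

The next lemma reduces the classification to linear algebra at one point. For
$n=3$ it is contained in \cite{FHK}.

\begin{lemma}\label{rigid}
If two integrable equations have the same $2$-jet at a point where the symbol
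has rank at least $3$, then they coincide near this point.
\end{lemma}

\begin{proof}
After a linear change of the $x^i$, both equations have the form $u_{11}=f$,
with $f$ a function of the other $u_{ij}$. The symbol depends only on $df$. At
the given point choose three bases of the tangent space, each consisting of
squares of null covectors, so that $g(\xi,\xi')\neq0$ whenever $\xi,\xi'$ come
from different bases. These covectors lie outside $N$, hence extend to
holomorphic functions of $df$ which remain null. Substituting them in (\ref{I})
gives $d^3f=\Psi(df,d^2f)$, with the same holomorphic function $\Psi$ for both
equations. So the $2$-jet of $f$ determines its Taylor series.
\end{proof}

Suppose now that $g$ has rank $r\geq4$. Let
$$
\cP=\{(\xi,\eta)\in\cC\times\cC:\ g(\xi,\eta)=0\},
$$
and let $\cP^\circ\subset\cP$ consist of the pairs which are independent modulo
$N$. The image in $T^*/N$ of any pair from $\cP$ lies in an isotropic
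$2$-plane, so $\cP^\circ$ is dense in $\cP$. Let $\mathcal G$ be the identity
component of the group of linear automorphisms of $T^*$ preserving $g$. By
Witt's theorem, $\mathcal G$ is transitive on $\cP^\circ$ if $r\geq5$. If $r=4$
it has two orbits, one for each family of isotropic planes in $T^*/N$.

\begin{lemma}\label{half}
Let $0\in X$ be a point where the symbol has rank $r\geq4$.

\noindent (a) If (\ref{I}) holds, then $h$ vanishes on at least one
$\mathcal G$-orbit in $\cP^\circ$.

\noindent (b) If $h$ vanishes on $\cP$, then a transformation $\sigma_C$ makes
$h$ zero on $\cC\times\cC$.
\end{lemma}

\begin{proof}
(a) Since $r\geq4$, there are null covectors with $g_{12}=g_{13}=0$, $g_{23}=1$
and $\xi_1\notin N$. Both $(\xi_1,\xi_2)$ and $(\xi_1,\xi_3)$ belong to
$\cP^\circ$. For such a triple (\ref{I}) reads $h_{12}h_{13}=0$. Hence
$h(\phi\xi_1,\phi\xi_2)\,h(\phi\xi_1,\phi\xi_3)=0$ for all $\phi\in\mathcal G$.
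The variety $\mathcal G$ is irreducible, so one factor vanishes identically.

(b) The polynomials $g(\xi,\xi)$, $g(\xi,\eta)$, $g(\eta,\eta)$ have
independent differentials on $\cP^\circ$. They therefore define a generically
reduced complete intersection, and generate a radical ideal. The polynomial
$H(\xi^2,\eta^2)$, of bidegree $(2,2)$, belongs to this ideal. Thus $h=2gC$ on
$\cC\times\cC$ for a bilinear form $C$, which we may symmetrise since $g$ and
$h$ are symmetric. Now apply (\ref{gauge}).
\end{proof}

\noindent{\bf Remark.} The relation $h_{12}h_{13}=0$ is quadratic in the second
derivatives of $F$ and contains no third derivatives. That conditions of this
kind appear in four dimensions was discovered in \cite{FKN}.

\section{Classification of integrable equations}

In Sect.~3.1 we attach Pfaffian equations to maximal isotropic subspaces of
$V\oplus V$, compute their $2$-jets and prove that they are integrable. In
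Sect.~3.2 we compare these $2$-jets with those allowed by (\ref{I}). The normal
forms are derived in Sect.~3.3. Sect.~3.4 -- 3.6 contain explicit lists in low
dimensions, Lax pairs, and a criterion in terms of singular varieties.

\subsection{Geometry of Pfaffian equations}

The space $V\oplus V$ carries the non-degenerate quadratic form
$(v,w)\mapsto\Omega(v,w)$. This form is preserved by the diagonal action of
$Sp(2n)$, and by the action $(v,w)\mapsto(v,w)Q$ of $Q\in SL(2)$. For
$L\in\Lambda$ the subspace $L\oplus L$ is maximal isotropic and
$SL(2)$-invariant. Given a maximal isotropic subspace $A\subset V\oplus V$, put
$$
K_L=A\cap(L\oplus L),\qquad X_A=\{L\in\Lambda:\ K_L\neq0\}.
$$
The action of $SL(2)$ on $A$ does not change $X_A$. By the standard description
of linear Dirac structures \cite{Courant}, the subspaces $A$ correspond
bijectively to pairs consisting of a subspace $S\subset V$ and a $2$-form
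$\alpha$ on $S$:
\begin{equation}\label{Dirac}
A=\{(v,w):\ v\in S,\ \ \Omega(w,\cdot)|_S=\alpha(v,\cdot)\}.
\end{equation}
Extend $\alpha$ to $V$ and choose a basis $\theta_1,\dots,\theta_k$ of the
annihilator of $S$. For $(v,w)\in A$ we have
$\Omega(w,\cdot)=\alpha(v,\cdot)+\sum c_a\theta_a$, and $w\in L$ if and only if
this $1$-form vanishes on $L$. So $(v,w)\mapsto(v,c)$ identifies $K_L$ with the
kernel of the $2$-form
\begin{equation}\label{border}
\alpha+\sum dc_a\wedge\theta_a\quad\text{on}\quad L\oplus\bbbc^k.
\end{equation}
In particular, $\dim K_L\equiv n-k \pmod 2$. We call $A$ \emph{even} if this
number is even. For even $A$ with $k\leq n$, the Pfaffian of (\ref{border}) is
a non-zero multiple of the left-hand side of (\ref{Pf}); for $k>n$ we have
$X_A=\Lambda$. Thus \emph{the Pfaffian equations are exactly the sets
$X_A\neq\Lambda$ with $A$ even}.

The Picard group of $\Lambda$ is generated by the hyperplane class, so every
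hyperplane section is reduced and irreducible. A Pfaffian vanishes to second
order at matrices of corank at least $4$. Therefore points with
$\dim K_L\geq4$ are singular on $X_A$, and $\dim K_L=2$ at every smooth point.

Let us move a point with $\dim K_L=2$ to $L_0=T$, and write $K=K_{L_0}$. For
$v=(x,p)$ and $w=(y,q)$ put $z=(x,y)\in T\oplus T$ and
$\pi=(q,-p)\in T^*\oplus T^*$. The quadratic form becomes $\pi(z)$, and
$L_U\oplus L_U$ is the graph
$$
\pi=\hat Uz,\qquad \hat U=\begin{pmatrix}0&U\\-U&0\end{pmatrix}.
$$
Let $K^0\subset T^*\oplus T^*$ be the annihilator of $K\subset T\oplus T$.
Applying the same standard description to the new splitting, we see that the
maximal isotropic subspaces which meet $T\oplus T$ in $K$ are
$$
A(K,B)=\{(z,\pi):\ \pi\in K^0,\ z+B\pi\in K\},
$$
where $B$ is a skew-symmetric $2n\times2n$ matrix. We regard $B$ as a bilinear
form on $T^*\oplus T^*$; only its restriction to $K^0$ matters. The map
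$\sigma_C$ acts by $(z,\pi)\mapsto(z-\hat C\pi,\pi)$, so that
\begin{equation}\label{shift}
\sigma_CA(K,B)=A(K,B+\hat C).
\end{equation}
A point $(z,\hat Uz)$ lies in $A(K,B)$ when $(1+B\hat U)z\in K$ and
$\hat Uz\in K^0$. For small $U$, a non-zero solution exists if and only if the
skew form $\hat U(1+B\hat U)^{-1}$ is degenerate on $K$. If $k_i=(a_i,b_i)$,
$i=1,2$, is a basis of $K$, the equation of $X_A$ near the origin is therefore
\begin{equation}\label{local}
F(U)=k_1^\top\hat U(1+B\hat U)^{-1}k_2
=k_1^\top\hat Uk_2+B(\hat Uk_1,\hat Uk_2)+\dots=0.
\end{equation}
Its symbol at the origin has rank at most $4$:
\begin{equation}\label{M}
g(\xi,\xi)=\det M(\xi),\qquad
M(\xi)=\begin{pmatrix}\xi(a_1)&\xi(b_1)\\ \xi(a_2)&\xi(b_2)\end{pmatrix}.
\end{equation}

Conversely, any form $g$ of rank $r=3$ or $r=4$ can be written as in (\ref{M}),
and the rows of $M$ then span a two-dimensional subspace $K\subset T\oplus T$.
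For any such $M$ we have $\ker M=N$. If $r=4$, the image of $M$ consists of all
$2\times2$ matrices. If $r=3$, it is a hyperplane on which $\det$ is
non-degenerate. After a unimodular change of the basis $k_i$ this hyperplane
consists of the symmetric matrices, which we will always assume. Identifying a
complement of $N$ with the image of $M$, we parametrise the null covectors as
$$
\xi=\mu\nu^\top+\eta,\qquad \mu,\nu\in\bbbc^2,\quad\eta\in N,\qquad
\text{with $\mu=\nu$ if $r=3$}.
$$
Writing $[\ ,\ ]$ for the determinant on $\bbbc^2$, we have
$2g(\xi,\xi')=[\mu,\mu'][\nu,\nu']$. For $r=4$ the closures of the two
$\mathcal G$-orbits in $\cP^\circ$ are given by $[\mu,\mu']=0$ and by
$[\nu,\nu']=0$. For $\nu=(s,t)$ put
$$
\bar\xi=(t\xi,-s\xi)\in K^0.
$$
If $U=\xi^2$ then $\hat Uk_i=\mu_i\bar\xi$. Hence equation (\ref{local}) has
\begin{equation}\label{hB}
h(\xi,\xi')=[\mu,\mu']\,B(\bar\xi,\bar\xi').
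\end{equation}

\begin{lemma}\label{divide}
Let $g=\det M$ have rank $3$ or $4$.

\noindent (a) Let $(g,h)$ be a $2$-jet such that $h(\xi,\xi')=0$ whenever
$[\mu,\mu']=0$. Then (\ref{hB}) holds for a unique skew form $B$ on $K^0$.

\noindent (b) If a skew form $B$ satisfies $B(\bar\xi,\bar\xi')=0$ whenever
$[\nu,\nu']=0$, then $B=-\hat C$ on $K^0$ for a symmetric matrix $C$, and
equation (\ref{local}) is linearisable.
\end{lemma}

\begin{proof}
For $r=4$ give $\mu,\nu,\eta$ the weights $(1,0),(0,1),(1,1)$. For $r=3$
replace each pair of weights, here and below, by its sum. The monomials of
weight $(1,1)$ are the components of $\xi$. The monomials of weight $(1,2)$ are
$\mu_i\nu_j\nu_k$ and $\eta_a\nu_j$; up to sign, these are the components of
$\bar\xi$. Their number is $6+2(n-4)$ for $r=4$ and $4+2(n-3)$ for $r=3$. In
both cases this equals $2n-2=\dim K^0$, so the vectors $\bar\xi$ span $K^0$.

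In (a), the polynomial $h$ has weight $(2,2)$ in each of the two sets of
variables, and is divisible by the irreducible polynomial $[\mu,\mu']$. The
quotient is skew-symmetric and has weight $(1,2)$ in each set. It is thus
$B(\bar\xi,\bar\xi')$ for a unique skew form $B$ on $K^0$.

In (b), the quotient of $B(\bar\xi,\bar\xi')$ by $[\nu,\nu']$ is symmetric and
has weight $(1,1)$ in each set, so it equals $-C(\xi,\xi')$ with $C$ symmetric.
Since $\hat C(\bar\xi,\bar\xi')=[\nu,\nu']C(\xi,\xi')$, we get $B=-\hat C$ on
$K^0$. By (\ref{shift}), $\sigma_C$ takes (\ref{local}) to the linear equation
$k_1^\top\hat Uk_2=0$.
\end{proof}

\begin{lemma}\label{pfint}
(a) A Pfaffian equation satisfies (\ref{I}) at each smooth point where its
symbol has rank at least $3$. So non-degenerate Pfaffian equations are
integrable.

\noindent (b) A Pfaffian equation of rank $3$ is linearisable.
\end{lemma}

\begin{proof}
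(a) Translate the point to the origin and use (\ref{local}). By the proof of
Theorem~\ref{thm2}, it suffices to show that the reduction to $S^2E$ is
linearisable whenever $E\subset T^*$ is three-dimensional and $g|_E$ has rank
$3$. Expanding (\ref{local}) in powers of $\hat U$, we see that this reduction
is again of the form (\ref{local}), with $n=3$ and with $k_i$, $B$ replaced by
their restrictions to $E\oplus E$. For the reduced equation $N=0$. Hence
$[\nu,\nu']=0$ makes $\bar\xi$ and $\bar\xi'$ proportional, and
Lemma~\ref{divide}(b) applies.

(b) Put a generic point at the origin. Differentiating (\ref{local}) gives
$$
dF=k_1(U)^\top d\hat U\,k_2(U),\qquad
k_i(U)=\bigl(a_i(U),b_i(U)\bigr)=(1+B\hat U)^{-1}k_i.
$$
Since the rank is $3$, we have $a_1\wedge b_1\wedge b_2\wedge(a_2-b_1)=0$ on
$X$. At the origin $a_2=b_1$, and $a_1,b_1,b_2$ is a basis of the annihilator
of $N$. Differentiating in a tangent direction $\xi^2$, we find that
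$\dot a_2-\dot b_1$ annihilates $N$. Here $\dot k_1=-sB\bar\xi$ and
$\dot k_2=-tB\bar\xi$, so
$$
B\bigl((t\zeta,-s\zeta),\bar\xi\bigr)=0\qquad\text{for all }\zeta\in N.
$$
If $\nu'=\nu$ then $\bar\xi'-\bar\xi=(t\zeta,-s\zeta)$ with
$\zeta=\eta'-\eta$, and so $B(\bar\xi,\bar\xi')=0$. By weighted homogeneity and
continuity, the same holds whenever $[\nu,\nu']=0$. Now apply
Lemma~\ref{divide}(b).
\end{proof}

\subsection{Classification by rank: proof of Theorem \ref{thm3}}

All equations named in the theorem are integrable. For linearisable equations
this was noted in Sect.~2, and for Pfaffian ones it is Lemma~\ref{pfint}(a). If
$F$ involves only the $u_{ij}$ with $i,j\leq3$, then (\ref{I}) involves only
the first three components of each covector, and is the integrability condition
of the three-dimensional equation.

Conversely, let $X$ be integrable. We may assume that $0\in X$ and that the
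symbol has constant rank $r$ near $0$.

\medskip

\noindent{\bf Case $r\geq5$.} Here $\cP^\circ$ is a single orbit, so $h$
vanishes on $\cP$ by Lemma~\ref{half}(a). By Lemma~\ref{half}(b) we may assume
that $h=0$ at the origin. Then $X$ has the same $2$-jet as the linear equation
$T_0X$, and coincides with it by Lemma~\ref{rigid}.

\medskip

\noindent{\bf Case $r=4$.} Write $g=\det M$. By Lemma~\ref{half}(a), $h$
vanishes either for $[\mu,\mu']=0$ or for $[\nu,\nu']=0$. Transposing $M$ if
necessary, we may assume the former. Lemma~\ref{divide}(a) gives a form $B$
such that the Pfaffian equation (\ref{local}) has the same $2$-jet as $X$. The
two equations coincide by Lemmas~\ref{pfint}(a) and~\ref{rigid}.

\medskip

\noindent{\bf Case $r=3$.} Write $g=\det M$ with $M$ symmetric. If $h$ vanishes
whenever $[\nu,\nu']=0$, then $X$ is Pfaffian exactly as in the previous case.
By Lemma~\ref{pfint}(b) it is equivalent to $u_{11}+u_{22}+u_{33}=0$, and we
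are done.

Suppose that $h$ does not have this property. Collecting the terms of (\ref{I})
which do not contain $g_{12}$, we obtain
\begin{equation}\label{modg}
h_{12}\,H(\xi_3^2,\zeta^2)\equiv0\pmod{g_{12}},\qquad
\zeta=g_{23}\xi_1-g_{13}\xi_2.
\end{equation}
Put $\xi_i=\gamma(t_i)+\eta_i$, where $\eta_i\in N$ and
$\gamma(t)=\nu\nu^\top$ with $\nu=(1,t)$. Then $2g_{ij}=(t_i-t_j)^2$, and
(\ref{modg}) holds in the ring of polynomials in the $t_i,\eta_i$. By our
assumption and homogeneity, $t_1-t_2$ does not divide $h_{12}$. Hence
$(t_1-t_2)^2$ divides $H(\xi_3^2,\zeta^2)$. Now set $\eta_1=\eta$, $\eta_2=0$,
$t_1=t_3+\delta$ and $t_2=t_1+\epsilon$. As $\gamma$ is quadratic in $t$,
\begin{align*}
2\zeta&=(\delta+\epsilon)^2\bigl(\gamma(t_1)+\eta\bigr)-\delta^2\gamma(t_1+\epsilon)\\
&=(\delta^2+2\epsilon\delta)\,\eta
+\epsilon\delta\bigl(2\gamma(t_3)+\delta\gamma'(t_3)\bigr)+O(\epsilon^2).
\end{align*}
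The terms of order $0$ and $1$ in $\epsilon$ in $H(\xi_3^2,\zeta^2)$ vanish for
all $\delta$. This gives
$$
H(\xi_3^2,\eta^2)=H\bigl(\xi_3^2,\eta\,\gamma(t_3)\bigr)
=H\bigl(\xi_3^2,\eta\,\gamma'(t_3)\bigr)=0\qquad\text{for all }\eta\in N.
$$
The subspace $N$ and the covectors $\gamma(t_3)$, $\gamma'(t_3)$ span the
hyperplane $g(\xi_3,\cdot)=0$. Using polarisation in $\eta$, homogeneity and
continuity, we conclude that
\begin{equation}\label{rho}
H(\xi^2,\eta w)=\rho(\xi,\eta)\,g(\xi,w)\qquad
\text{for }\xi\in\cC\setminus N,\ \eta\in N,\ w\in T^*,
\end{equation}
where the function $\rho$ is linear in $\eta$.

We claim that $\rho$ is the restriction of a symmetric bilinear form. Write
$\xi=\nu\nu^\top+\eta'$ with $\nu=(s,t)$, $\eta'\in N$. For suitable fixed $w$
the function $g(\xi,w)$ equals $s^2$ or $t^2$. So $s^2\rho$ and $t^2\rho$ are
polynomials of weight $4$ in $(\nu,\eta')$. Hence $\rho$ is a polynomial of
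weight $2$, that is, a linear function of $\xi$. Next, replace $\xi$ in
(\ref{rho}) by $\xi+\tau\eta'$, with any $\eta'\in N$, and take the terms
linear in $\tau$:
$$
2H(\xi\eta',\eta w)=\rho(\eta',\eta)\,g(\xi,w).
$$
Choose $w$ null with $g(\xi,w)\ne0$, and interchange the pairs $(\xi,\eta')$
and $(w,\eta)$. The left-hand side is unchanged, so $\rho$ is symmetric on
$N\times N$. Thus $\rho$ extends from $T^*\times N$ to a symmetric form $C$ on
$T^*$, as claimed.

By (\ref{gauge}), after applying $\sigma_C$ we have $H(\xi^2,\eta w)=0$ for all
$\xi\in\cC$, $\eta\in N$, $w\in T^*$. In other words, the tangent vectors
$\eta w$ lie in the kernel of $H|_{T_0X}$. Choose linear coordinates in which
$dF=du_{11}+du_{22}+du_{33}$ at the origin, and write the equation as
$u_{11}=f$. We have shown that the second order Taylor polynomial of $f$
contains no variable $u_{ia}$ with $a>3$. The rescaling $x^a\mapsto2x^a$,
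$a>3$, therefore takes $X$ to an integrable equation with the same $2$-jet. By
Lemma~\ref{rigid}, the whole Taylor series of $f$ is invariant under this
rescaling, so it contains none of these variables. Thus $X$ is a
three-dimensional equation, which is integrable by Theorem~\ref{thm2}.

\medskip

Finally, if $X$ is a Monge-Amp\`ere equation of rank $3$, then the
three-dimensional equation just obtained is also of Monge-Amp\`ere type. It is
linearisable by \cite{FHK}. (Alternatively, minors are affine along rank one
directions, so $h(\xi,\xi)=0$, and for $n=3$ this is the first alternative of
the case $r=3$.) This completes the proof of Theorem~\ref{thm3}.
\hfill$\square$

\subsection{Normal forms: proof of Theorem \ref{thm4}}

We first determine which subspaces $A$ give non-degenerate equations, and to
what extent $X_A$ determines $A$. For $\lambda\in P^1$ put
$$
V_\lambda=\{v:\ (v,\lambda v)\in A\},\qquad V_\infty=\{w:\ (0,w)\in A\}.
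$$
The action of $SL(2)$ permutes these subspaces by M\"obius transformations of
$\lambda$. By (\ref{Dirac}), $\dim V_\infty=k$. Evenness is $SL(2)$-invariant,
so for even $A$ all the numbers $\dim V_\lambda$ have the parity of $n$.

\begin{lemma}\label{nondeg}
For even $A$, the set $X_A$ is a non-degenerate equation if and only if
$\dim V_\lambda\leq n-2$ for all $\lambda\in P^1$.
\end{lemma}

\begin{proof}
If the inequality fails, then by parity and the action of $SL(2)$ we may assume
that $k\geq n$. If $X_A\ne\Lambda$ then $k=n$, and (\ref{Pf}) has the form
$\det(P+QU)=0$ with constant matrices $P,Q$. Since hyperplane sections are
reduced, the symbol at a generic point is
$\xi^\top\operatorname{adj}(P+QU)\,Q\xi$. The adjugate of a singular matrix has
rank at most one, so the symbol is a product of two linear forms.

Suppose the inequality holds. Let $Y\subset\Lambda$ be the closed set of those
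$L$ which meet some $V_\lambda$ non-trivially. The Lagrangian subspaces
containing a given non-zero vector have codimension $n$ in $\Lambda$, so $Y$
has codimension at least $n-(n-3)-1=2$. If $L\notin Y$, the two components of
any non-zero $(v,w)\in K_L$ are independent. The Lagrangian subspaces
containing two given independent vectors have codimension $2n-1$, which is also
the dimension of the projective space of $A$. So the pairs formed by
$L\notin Y$ and a line in $K_L$ form a variety of dimension at most
$\dim\Lambda$. Its non-empty fibres over $\Lambda$ have positive dimension,
because $\dim K_L$ is even. Hence $X_A\neq\Lambda$.

Thus $X_A$ is a hypersurface, and its generic point is smooth and lies outside
$Y$. At this point no non-zero element of $K$ has proportional components. This
means that the annihilator of the image of $M$ contains no matrix of rank one.
Every two-dimensional space of $2\times2$ matrices contains such a matrix, so
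the annihilator is zero or is spanned by an invertible matrix. Accordingly,
$\det M$ has rank $4$ or $3$.
\end{proof}

\begin{lemma}\label{unique}
Two non-degenerate equations $X_A$, $X_{A'}$ are equivalent if and only if $A$
and $A'$ lie in the same orbit of $Sp(2n)\times SL(2)$.
\end{lemma}

\begin{proof}
One implication is clear. For the other we may assume that $X_A=X_{A'}$, and
that the origin is a generic point. Write $A=A(K,B)$, $A'=A(K',B')$, and scale
the basis of $K'$ so that $\det M=\det M'=g$. The two local equations then have
the same $h$. The maps $M$ and $M'$ have the same kernel, so they differ by an
isometry of the form $\det$ on the space of all $2\times2$ matrices (if $r=4$)
or of symmetric ones (if $r=3$). By the usual descriptions of $O(4)$ and
$O(3)$, there are $P,Q\in SL(2)$ such that either $M'=PMQ$, or $r=4$ and
$M'=PM^\top Q$. We remove $P$ by changing the basis of $K'$, and $Q$ by the
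action of $SL(2)$ on $A'$. This changes neither the equation nor $g$, and hence
does not change $h$.

If $M'=M$, then $K'=K$, and $B'=B$ on $K^0$ by (\ref{hB}) and
Lemma~\ref{divide}(a). So $A'=A$.

If $r=4$ and $M'=M^\top$, then (\ref{hB}), applied to $A$ and to $A'$, shows
that $h$ vanishes on both components of $\cP$. By Lemma~\ref{half}(b) we can
make $h=0$ by applying the same transformation $\sigma_C$ to $A$ and $A'$. Then
$A=A(K,0)$ and $A'=A(K',0)$. The vectors $a_1,a_2,b_1,b_2$ are independent, so
some element of $GL(T)\subset Sp(2n)$ fixes $a_1,b_2$ and interchanges
$a_2,b_1$. It takes $K$ to $K'$, and $A$ to $A'$.
\end{proof}

The orbits are described by the Jordan--Kronecker theorem, which was applied in
a similar way to two-component systems of Monge-Amp\`ere type in \cite{DFKN}.
It states (see \cite{Thompson}) that a pair of skew forms $(\alpha,\omega)$ on
a complex vector space is a direct sum of blocks of three kinds. These are the
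Jordan blocks of dimension $2s$ with a finite eigenvalue $\lambda_0$,
$$
\omega=\sum_{i=1}^{s}dx^i\wedge dp_i,\qquad
\alpha=\lambda_0\,\omega+\sum_{i=1}^{s-1}dx^i\wedge dp_{i+1};
$$
the Jordan blocks with eigenvalue $\infty$, obtained from those with
$\lambda_0=0$ by interchanging $\alpha$ and $\omega$; and the Kronecker blocks
of dimension $2s-1$, with coordinates $x^1,\dots,x^{s-1},p_1,\dots,p_s$,
$$
\omega=\sum_{i=1}^{s-1}dx^i\wedge dp_i,\qquad
\alpha=\sum_{i=1}^{s-1}dx^i\wedge dp_{i+1}.
$$
The corank of $\alpha-\lambda\omega$ (of $\omega$, if $\lambda=\infty$) is the
number of Kronecker blocks plus twice the number of Jordan blocks with
eigenvalue $\lambda$.

\medskip
\centerline{\bf Proof of Theorem \ref{thm4}:}
\medskip

\noindent{\bf Existence.} By Theorem~\ref{thm3}, the equations in question are
of the form $X_A$ with $A$ even. Using $SL(2)$, assume that $k=\dim V_\infty$
is the generic (smallest) value of $\dim V_\lambda$. Decompose the pair
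$(\alpha,\Omega|_S)$ into blocks. By (\ref{Dirac}), $V_\lambda$ is the kernel
of $\alpha-\lambda\Omega|_S$ for finite $\lambda$. So there are exactly $k$
Kronecker blocks, of dimensions $2m_a-1$, say. As $S$ has codimension $k$, the
corank of $\Omega|_S$ is at most $k$. Hence all Jordan blocks have finite
eigenvalues $\lambda_j$. If their dimensions are $2n_j$, then $\dim S=2n-k$
gives $\sum n_j+\sum m_a=n$. The pair $(\alpha,\Omega|_S)$ is thus isomorphic
to the one defined by
\begin{equation}\label{model}
S=\{x^i=0,\ i\notin I\},\qquad \alpha=\sum J_{ij}\,dx^i\wedge dp_j.
\end{equation}
By Witt's theorem the isomorphism extends to an element of $Sp(2n)$. For
(\ref{model}), the restriction of $\alpha$ to $L_U\cap S$ has the matrix $W$,
so (\ref{Pf}) becomes (\ref{NF}). By Lemma~\ref{nondeg} and the formula for the
corank, (\ref{NF}) is non-degenerate exactly when $m=(n-k)/2\geq1$ and no
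number occurs more than $m-1$ times among the $\lambda_j$. For $m=1$ the
equation is linear.

\medskip

\noindent{\bf Invariants.} Consider the pencil of linear maps $A\to V$,
$(v,w)\mapsto w-\lambda v$, whose kernels are isomorphic to the $V_\lambda$.
For (\ref{model}), the subspace $A$ consists of the pairs $v=(x,p)$, $w=(y,q)$
with
$$
x^i=0\ \ (i\notin I),\qquad y=J^\top x,\qquad q_i=(Jp)_i\ \ (i\in I).
$$
So the Kronecker canonical form of this pencil \cite{Gant} has the elementary
divisor $(\lambda-\lambda_j)^{n_j}$ twice for each $j$, and two singular
blocks, of sizes $m_a\times(m_a-1)$ and $m_a\times(m_a+1)$, for each $a$. These
data are not changed by $Sp(2n)$. The group $SL(2)$ reparametrises the pencil,
which preserves all sizes and moves the $\lambda_j$ by a M\"obius
transformation. By Lemma~\ref{unique}, the data of equivalent non-degenerate
normal forms are therefore related as stated. Conversely, let the data of two
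normal forms $A,A'$ be related by a M\"obius transformation, and apply the
corresponding element of $SL(2)$ to $A$. The new pencil has no eigenvalue at
$\infty$, so $\dim V_\infty$ is generic. By the first part of the proof, the
new subspace is $Sp(2n)$-equivalent to a normal form, and its data are those of
$A'$.

\medskip

\noindent{\bf Non-linearisability.} A non-degenerate normal form is integrable
and has rank $3$ or $4$. The linear equations of these ranks are equivalent to
the normal forms $[\,|\,3,1,\dots,1]$ and $[\,|\,2,2,1,\dots,1]$, that is, to
$u_{22}=u_{13}$ and $u_{23}=u_{14}$. Both have $k=n-2$. Since $k$ is an
invariant, the non-degenerate normal forms with $k\leq n-4$ are not
linearisable. They have rank $4$ by Lemma~\ref{pfint}(b). This completes the
proof of Theorem~\ref{thm4}. \hfill$\square$

\subsection{Equations in low dimensions}

For $n=4$ and $n=5$ we have $m=2$, so the $\lambda_j$ are distinct, and
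(\ref{NF}) reads $W_{12}W_{34}-W_{13}W_{24}+W_{14}W_{23}=0$. The first three
eigenvalues, when present, can be normalised to $0,1,-1$.

\medskip

\noindent{\bf Example 1.} For $n=4$ we have $k=0$, and the types are the
partitions of $4$. A partial Legendre transformation and a linear change of
variables bring the normal forms to the equations of Theorem~\ref{thm1}:
\begin{center}
\begin{tabular}{|c|c|l|}
\hline Type & Legendre transformation in & Equation\\
\hline $[4\,|\,]$ & $x^3,x^4$ & second heavenly\\
\hline $[3,1\,|\,]$ & $x^3$ & modified heavenly\\
\hline $[2,2\,|\,]$ & $x^2,x^4$ & first heavenly\\
\hline $[2,1,1\,|\,]$ & $x^2$ & Husain\\
\hline $[1,1,1,1\,|\,]$ & none & general heavenly\\
\hline
\end{tabular}
\end{center}
The parameter of the general heavenly equation is the cross-ratio of the
$\lambda_j$. Related derivations of heavenly equations, from coinciding
spectral parameters and from normal forms of Nijenhuis operators, appear in
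\cite{KSS, PS}.

\medskip

\noindent{\bf Example 2.} For $n=5$ we have $k=1$. If $m_1=1$, the variable
$x^5$ is absent and we recover Example~1. The remaining cases give seven
pairwise inequivalent equations:
\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|l|}
\hline Type & Equation\\
\hline $[\,|\,5]$ &
$(u_{22}-u_{13})(u_{44}-u_{35})-(u_{23}-u_{14})(u_{34}-u_{25})+(u_{24}-u_{15})(u_{33}-u_{24})=0$\\
\hline $[1\,|\,4]$ &
$u_{13}(u_{44}-u_{35})-u_{14}(u_{34}-u_{25})+u_{15}(u_{33}-u_{24})=0$\\
\hline $[2\,|\,3]$ &
$u_{22}(u_{44}-u_{35})+u_{25}(u_{23}-u_{14})-u_{24}(u_{24}-u_{15})=0$\\
\hline $[1,1\,|\,3]$ &
$u_{12}(u_{44}-u_{35})-u_{14}(u_{24}-u_{25})+u_{15}(u_{23}-u_{24})=0$\\
\hline $[3\,|\,2]$ &
$u_{35}(u_{22}-u_{13})+u_{23}(u_{34}-u_{25})-u_{33}(u_{24}-u_{15})=0$\\
\hline $[2,1\,|\,2]$ &
$u_{22}(u_{34}-u_{35})+u_{25}(u_{23}-u_{13})-u_{23}(u_{24}-u_{15})=0$\\
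\hline $[1,1,1\,|\,2]$ &
$u_{12}(u_{34}+u_{35})-u_{13}(u_{24}-u_{25})-2u_{15}u_{23}=0$\\
\hline
\end{tabular}
\end{center}

\noindent{\bf Example 3.} The type $[2\,|\,2,2]$ becomes the six-dimensional
heavenly equation after a Legendre transformation in $x^2$. Equation
(\ref{TED}) has type $[\,|\,2,\dots,2]$. For even $n$, the type
$[1,\dots,1\,|\,]$ is the family
$\Pf\bigl((\lambda_i-\lambda_j)u_{ij}\bigr)=0$, which by Theorem~\ref{thm4} has
exactly $n-3$ essential parameters.

\subsection{Lax pairs}

The construction of \cite{KS} provides a Lax pair for every normal form. With
$\partial_i=\partial/\partial x^i$, consider the constant vector fields
$$
D_i=\sum_jJ_{ij}\partial_j-\lambda\partial_i,\qquad i\in I.
$$
They are independent when $\lambda$ differs from all $\lambda_j$, and
$W_{ij}=D_iu_j-D_ju_i$ for every $\lambda$. So on each affine subspace parallel
to the span of the $D_i$, the matrix $W$ represents an exact $2$-form. The
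kernel of a closed $2$-form of constant rank is involutive. Hence, on a
solution of (\ref{NF}) for which $\ker W$ is two-dimensional, with basis
$c_1,c_2$, the vector fields
$$
X_1=\sum_{i\in I}c_1^iD_i,\qquad X_2=\sum_{i\in I}c_2^iD_i
$$
satisfy $[X_1,X_2]=0$ mod $X_1,X_2$. They are linear in $\lambda$ and contain
no derivative with respect to $\lambda$.

\subsection{Geometry of singular varieties}

An isotropic subspace $Z\subset V$ of dimension $n-3$ defines a
sub-Grassmannian $\Lambda^6_Z=\{L\in\Lambda:\ L\supset Z\}$. The
three-dimensional travelling wave reductions are the intersections of $X$ with
affine charts of these sub-Grassmannians. For $n=4$, integrable hyperplane
sections were characterised in \cite[Theorem~3]{DF} by the position of their
singular points relative to the $\Lambda^6_Z$. There is a criterion of the same
kind in every dimension.

\begin{proposition}
A non-degenerate symplectic Monge-Amp\`ere equation is integrable if and only
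if the singular variety of the hyperplane section $X\subset\Lambda$ meets every
$\Lambda^6_Z$.
\end{proposition}

\begin{proof}
If the condition holds, the hyperplane is tangent to each $\Lambda^6_Z$. All
non-degenerate three-dimensional reductions are then linearisable by
\cite[Theorem~2]{DF}, and $X$ is integrable by Theorem~\ref{thm2}.

Conversely, let $X$ be integrable, hence linearisable or Pfaffian. A linear
equation becomes, after the full Legendre transformation, a combination of
minors of orders $n-1$ and $n$. It is then singular at every $L$ with
$\dim(L\cap L_0)\geq3$, in particular at $L=Z+(Z^\perp\cap L_0)\in\Lambda^6_Z$.

Now let $X=X_A$. The condition on $Z$ is closed, so we may take $Z$ generic.
The pairs $Z\subset L$ with $L\in X$ form an irreducible variety which projects
onto the set of all $Z$. We may therefore assume that $Z\subset L_0=T$, that
$A=A(K,B)$, and that $g$ has rank $3$ on the annihilator $E\subset T^*$ of $Z$.
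By the proof of Lemma~\ref{pfint}(a) and by (\ref{shift}), a transformation
$\sigma_C$, which fixes $Z$, makes $B$ vanish on the four-dimensional space
$\Pi=K^0\cap(E\oplus E)$. For $\pi\in\Pi$ the vector $B\pi$ then lies in the
annihilator $K+(Z\oplus Z)$ of $\Pi$. So $(z,\pi)\in A$ for some
$z\in Z\oplus Z$. Thus the point $L=\{x\in Z,\ p\in E\}$ of $\Lambda^6_Z$ has
$\dim K_L\geq4$, and is singular on $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cal} D.M.J. Calderbank, Hydrodynamic integrability via geometry,
arXiv:2109.02727.

\bibitem{CF} F. Cl\'ery and E.V. Ferapontov, Dispersionless Hirota equations
and the genus 3 hyperelliptic divisor, arXiv:1804.07724.

\bibitem{Courant} T.J. Courant, Dirac manifolds, Trans. Amer. Math. Soc.
{\bf 319} (1990) 631--661.

\bibitem{DF} B. Doubrov and E.V. Ferapontov, On the integrability of symplectic
Monge-Amp\`ere equations, J. Geom. Phys. {\bf 60} (2010) 1604--1616;
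arXiv:0910.3407.

\bibitem{DFKN} B. Doubrov, E.V. Ferapontov, B. Kruglikov and V.S. Novikov, On a
class of integrable systems of Monge-Amp\`ere type, arXiv:1701.02270.

\bibitem{FHK} E.V. Ferapontov, L. Hadjikos and K.R. Khusnutdinova, Integrable
equations of the dispersionless Hirota type and hypersurfaces in the Lagrangian
Grassmannian, Int. Math. Res. Not. (2010) 496--535; arXiv:0705.1774.

\bibitem{FK} E.V. Ferapontov and K.R. Khusnutdinova, Hydrodynamic reductions of
multidimensional dispersionless PDEs: the test for integrability, J. Math.
Phys. {\bf 45} (2004) 2365--2377.

\bibitem{FKN} E.V. Ferapontov, B. Kruglikov and V. Novikov, Integrability of
dispersionless Hirota type equations and the symplectic Monge-Amp\`ere
property, arXiv:1707.08070.

\bibitem{Gant} F.R. Gantmacher, The theory of matrices, Vol.~2, Chelsea, New
York, 1959, Chapter XII.

\bibitem{KS} B.G. Konopelchenko and W.K. Schief, On an integrable
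multi-dimensionally consistent $2n+2n$-dimensional heavenly-type equation,
arXiv:1902.06045.

\bibitem{KSS} B.G. Konopelchenko, W.K. Schief and A. Szereszewski, Self-dual
Einstein spaces and the general heavenly equation. Eigenfunctions as
coordinates, arXiv:2008.07261.

\bibitem{PS} A. Panasyuk and A. Szereszewski, Webs, Nijenhuis operators, and
heavenly PDEs, arXiv:2211.03197.

\bibitem{PP} J.F. Pleba\'nski and M. Przanowski, The Lagrangian of a self-dual
gravitational field as a limit of the SDYM Lagrangian, Phys. Lett. A {\bf 212}
(1996) 22--28.

\bibitem{Smith} A.D. Smith, Integrable $GL(2)$ geometry and hydrodynamic
partial differential equations, Comm. Anal. Geom. {\bf 18} (2010) 743--790.

\bibitem{Takasaki} K. Takasaki, An infinite number of hidden variables in
hyper-K\"ahler metrics, J. Math. Phys. {\bf 30} (1989) 1515--1521.

\bibitem{Thompson} R.C. Thompson, Pencils of complex and real symmetric and
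skew matrices, Linear Algebra Appl. {\bf 147} (1991) 323--371.

\end{thebibliography}

\end{document}
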